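\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Vortex dipoles and Kimura's conjecture]
{Vortex dipoles with finite cores and Kimura's conjecture for the Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kimura conjectured in 1999 that a small vortex dipole on a curved surface travels along a geodesic. This has been proved for the point vortex model. For the Euler equations the obstacle is that a dipole of size $\eps$ has to keep its shape during $\eps^{-1}$ turnover times to cover a unit distance, with no reflection symmetry to protect it. We prove the conjecture on every closed oriented surface for pairs of vortex patches whose radii are a fixed small fraction of their distance. Such a pair stays coherent for a number of turnover times of order $\eps^{-2}$, and follows a geodesic up to an error $C\eps e^{Ct}$. The same argument gives the law of motion of a dipole carried by an irrotational current.
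\end{abstract}
\maketitle

\section{Introduction}

This paper is about the motion of small vortex dipoles under the Euler equations
\begin{equation}\label{e:euler}
\partial_t u+\nabla_u u+\nabla P=0,\qquad \dv u=0 .
\end{equation}
The fluid fills a smooth, compact, connected, oriented Riemannian surface $M$, and $u$ is tangent to the boundary if there is one. We write $\perp$ for the rotation by $+\pi/2$, $\omega=\curl u$ for the vorticity, $SM$ for the bundle of unit vectors over the interior of $M$, and $H_1$ for the generator of the geodesic flow. All solutions are meant in the sense of Yudovich \cite{Yu}. Thus $\omega$ is bounded and is transported by the flow of the log-Lipschitz field $u$, and the kinetic energy is conserved.

In the plane, two suitably shaped patches of opposite vorticity translate without changing form \cite{DZ,Ke,HM}. Specifically, for every $d$ larger than an absolute constant $d_*$ there are nearly circular domains $A^\pm_d$, with area $\pi$ and barycenters $\pm de_2$, such that $\one_{A_d^+}-\one_{A_d^-}$ moves with a constant velocity $W(d)e_1$, $W(d)>0$. The construction is recalled in Lemma \ref{l:pair}. We compare a measurable set $\Omega$ with a domain $A$ by means of
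\[
q(\Omega,A):=\int_{\Omega\triangle A}\dist(y,\partial A)\,dy .
\]

\begin{definition}\label{d:dipole}
Let $d>d_*$ and let $p\in SM$ be based at $x$. We call $\omega$ an $(\eps,\delta)$-dipole at $(p,d)$ if $\omega=\eps^{-1}(\one_{\Omega^+}-\one_{\Omega^-})$, where the cores $\Omega^\pm$ are measurable sets of area $\pi\eps^2$ which, in the coordinates $y\mapsto\exp_x(\eps y_1p+\eps y_2p^\perp)$, satisfy
\[
\Omega^\pm\subset B_4(\pm de_2),\qquad q(\Omega^+,A_d^+)+q(\Omega^-,A_d^-)\le\delta^2 .
\]
The dipole is tight if $\Omega^\pm\subset B_2(\pm de_2)$.
\end{definition}

With this normalization the velocity has order one and the turnover time has order $\eps$. No regularity is asked of the cores. The basic example is obtained by drawing $A_d^\pm$ in normal coordinates and dilating each of them by a factor $1+O(\eps^2)$ to adjust its area. It is tight and has $\delta=O(\eps^2)$.

If $M$ is not simply connected, $\omega$ does not determine $u$. Let $\mathcal H$ be the finite dimensional space of vector fields which have zero divergence and curl and are tangent to $\partial M$. In a disc every $k\in\mathcal H$ can be written as $\nabla^\perp\varphi_k$.

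\begin{definition}\label{d:ambient}
Suppose that $\omega$ has zero mean and is supported in a small disc. The ambient flow of $u$ is the field $h\in\mathcal H$ such that
$\int\langle h,k\rangle=\int\langle u,k\rangle+\int\omega\varphi_k$ for all $k\in\mathcal H$.
\end{definition}

Equivalently, $u-h$ has a single valued potential outside the disc. The ambient flow does not change in time (Lemma \ref{l:BS}), and $h=0$ means that the dipole moves through a fluid which is otherwise at rest.

Kimura \cite{Ki} observed that two opposite point vortices on a surface of constant curvature travel along a geodesic, and conjectured that an infinitesimal dipole does so on any surface. For the point vortex system this was established by Boatto and Koiller \cite{BK} and by Gustafsson \cite{Gu}. Drivas, Glukhovskiy and Khesin \cite{DGK} extended it to slightly unbalanced pairs, which follow magnetic geodesics. To our knowledge the question has remained open for solutions of \eqref{e:euler} in which a dipole of a given shape is made small.

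The known results on concentrated vorticity do not reach this regime. The point vortex approximation \cite{MP} holds in general for a time which is logarithmic in the ratio between the distance of the vortices and their radii, and for a power of that ratio in special situations \cite{BM,DI,Me}. To use it for a shrinking dipole one has to send the ratio $d$ to infinity. There is also an extensive theory of planar dipoles over long or infinite times, including orbital stability \cite{BNL,AC}, global and time periodic solutions \cite{DDMP,FHM} and the viscous problem \cite{DG}. Those works assume that the vorticity is odd with respect to a line, and a general metric allows no such symmetry. The symmetry matters, because without it one core might shed more vorticity than the other. At the level of point vortices, a relative imbalance of order $\eps$ already bends the path by an amount of order one \cite{DGK}.

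Our main result shows that no vorticity is shed and that the conjecture holds with $d$ fixed.

\begin{theorem}\label{t:main}
Let $M$ be closed and $d>d_*$. There are $C,\eps_0,\delta_0>0$ with the following property. Let $\eps\le\eps_0$ and $\eps^2\le\delta\le\delta_0$, and let $u$ be a solution of \eqref{e:euler} with zero ambient flow whose initial vorticity is a tight $(\eps,\delta)$-dipole at $(p_0,d)$. Then there is a $C^1$ curve $p:[0,\delta_0\eps/\delta]\to SM$ such that
\begin{itemize}
\item[(i)] $\omega(t)$ is an $(\eps,C\delta)$-dipole at $(p(t),d)$;
\item[(ii)] $\dist(p(0),p_0)\le C\delta$ and $|\dot p-W(d)H_1(p)|\le C\delta/\eps$.
\end{itemize}
In particular, if $\gamma$ is the geodesic with $\dot\gamma(0)=W(d)p_0$, then on this time interval
\begin{equation}\label{e:geodesic}
\supp\omega(t)\subset\big\{x:\ \dist(x,\gamma(t))\le Ce^{Ct}\delta/\eps\big\}.
\end{equation}
\end{theorem}

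Hence every family of tight dipoles with $\delta=o(\eps)$ converges to a geodesic on bounded time intervals. For the basic example the convergence holds up to a small multiple of $|\log\eps|$, and the dipole stays intact along a path of length comparable to $\eps^{-1}$.

Curvature perturbs the dipole at relative order $\eps^2$. An ambient flow strains it at relative order $\eps$, and changes its width and speed by an amount of order one in unit time. The law of motion is then
\begin{equation}\label{e:limit}
\dot x=h(x)+W(d)\,p,\qquad \frac{Dp}{dt}=-\langle\nabla_{p^\perp}h,p\rangle\,p^\perp,\qquad \dot d=-d\,\langle\nabla_ph,p\rangle .
\end{equation}
This is a Hamiltonian system for the position $x$ and the impulse $2\pi d\,p$, of the kind derived formally by Roberts \cite{Ro} for vortex rings.

\begin{theorem}\label{t:ambient}
Let $M$ be a surface with or without boundary and let $h\in\mathcal H$. Let $(p,d):[0,T]\to SM\times(d_*,\infty)$ solve \eqref{e:limit}. There is a constant $C$ such that, for every small $\eps$, some solution of \eqref{e:euler} with ambient flow $h$ has the following property: for all $t\in[0,T]$ its vorticity is an $(\eps,C\eps)$-dipole at a point whose distance from $(p(t),d(t))$ is at most $C\eps$.
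\end{theorem}

This includes potential flows around obstacles in a bounded planar domain. The initial shape in Theorem \ref{t:ambient} is adapted to the strain. We do not treat ambient flows with vorticity, profiles other than patches, or pairs with $d\le d_*$.

The proofs follow the strategy used for solitons in slowly varying media, namely modulation by symplectic orthogonality together with a conserved energy \cite{We,FGJS}. See \cite{St} for geodesic motion in that context. The coercivity of the energy near a circular patch goes back to Wan and Pulvirenti \cite{WP}. The feature specific to vortices is that the energy bounds the area of the vorticity which strays from the cores, but not how far it goes. We therefore confine the supports by a separate argument, which works only if the error in the shape is $o(\eps)$. To reach this accuracy we construct a family of patches that is invariant to high order, a slow manifold in the sense of \cite{Ma}. We then prove that the energy deficit with respect to this family grows at a rate $O(\eps)$ per turnover time, and $O(\eps^2)$ if $h=0$. This estimate uses no information on the boundaries of the actual cores.

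\section{Moving coordinates and the main proposition}

Fix $M$ and $h$. Let $\cP:=SM\times(d_*,\infty)$, with points $c=(p,d)$, and let $x$ denote the base point of $p$. Let $H_1,H_2$ be the horizontal lifts of $p,p^\perp$. We use on $\cP$ the frame
\[
X_1:=\eps H_1,\qquad X_2:=\eps H_2,\qquad X_3:=\text{rotation of $p$ with $x$ fixed},\qquad X_4:=\partial_d ,
\]
and sum over repeated indices. We set $h_1:=\langle h,p\rangle$, $h_2:=\langle h,p^\perp\rangle$ and
\[
\mu:=\eps^2\quad\text{if }h=0,\qquad\qquad \mu:=\eps\quad\text{otherwise}.
\]

Lemma \ref{l:charts} attaches to each $p$ a conformal chart $\kappa_p$. Until Section \ref{s:theorems} we work with the coordinates $y\mapsto\kappa_p(\eps y)$, the time $s=t/\eps$ and the vorticity $\zeta=\eps\omega$. The area form is written $\eps^2a(y)\,dy$. In the discs $B^\pm:=B_5(\pm de_2)$ we use polar coordinates $(r,\alpha)$ centered at $\pm de_2$. For $\eta\in C^2(\mathbb S^1)$ we let $U_\eta:=\{re^{i\alpha}:0\le r<1+\eta(\alpha)\}$. The absolute constant $d_*\geq10$ will be increased finitely many times.

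The proposition below provides reference domains $A_c^\pm$. The distance of $\zeta=\one_{\Omega^+}-\one_{\Omega^-}$ from them is measured, in the coordinates of $c$, by
\[
Q(\zeta,c):=q(\Omega^+,A_c^+)+q(\Omega^-,A_c^-).
\]

\begin{propos}\label{p:main}
Let $T>0$, let $\cK\subset\cP$ be compact and let $\cK'$ be a compact neighborhood of $\cK$. There are $C,\eps_0,\delta_0>0$ and, for $\eps\le\eps_0$ and $c\in\cK'$, numbers $v^j(c)$ and domains $A_c^\pm=\pm de_2+U_{\eta_c^\pm}$ with $\int_{A^\pm_c}a\,dy=\pi$, such that the following holds.
\begin{itemize}
\item[(a)] If $A_d^\pm=\pm de_2+U_{\eta^\pm_d}$, then $\eta^\pm_c=\eta^\pm_d+O(\mu)$ in $C^2$. Moreover
\begin{align*}
v^1&=W(d)+h_1+O(\mu), & v^3&=-\eps\langle\nabla_{p^\perp}h,p\rangle+O(\eps^2),\\
v^2&=h_2+O(\mu), & v^4&=-\eps d\,\langle\nabla_ph,p\rangle+O(\eps^2).
\end{align*}
\item[(b)] Consider a solution with ambient flow $h$ and $\zeta=\one_{\Omega^+}-\one_{\Omega^-}$, where both cores have area $\pi\eps^2$ in $M$. Assume that for some $c_0\in\cK$ and $\delta\in[\eps^2,\delta_0]$, in the coordinates of $c_0$,
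\[
Q(\zeta(0),c_0)\le\delta^2,\qquad\Omega^\pm(0)\subset B_{9/4}(\pm de_2).
\]
Then there is a $C^1$ curve $c(s)$, starting within $C\delta$ of $c_0$ and defined until $s=\min\{T/\mu,\delta_0/\delta\}$ or until it reaches $\partial\cK'$, such that, writing $\dot c=\dot c^jX_j$,
\[
Q(\zeta(s),c(s))\le C\delta^2,\qquad\Omega^\pm(s)\subset B_3(\pm d(s)e_2),\qquad|\dot c^j-v^j(c)|\le C\delta .
\]
\item[(c)] If $h=0$, then in addition $|d(s)-d(0)|\le C\delta$.
\end{itemize}
\end{propos}

The objects constructed in Sections \ref{s:prelim}--\ref{s:iteration} depend smoothly on $(c,\eps)$ up to $\eps=0$. A bound $O(\eps^k)$ for one of them therefore holds for its derivatives in $c$ as well. Constants may depend on $M,h,\cK'$ and $T$, except in bounds of the form $O(d^{-k})$, where they are absolute.

\section{Preliminary lemmas}\label{s:prelim}

\subsection{Conformal charts}
Given charts $\kappa_p$ depending smoothly on $p$, let $Z_j(y)$ be the velocity of the point $\kappa_p(\eps y)$ when $c$ moves along $X_j$, expressed in the coordinates $y$. We let $X_j$ act on functions of $(c,y)$ with $y$ fixed. The derivative at a fixed point of $M$ is then
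\[
\bar X_j:=X_j-Z_j\cdot\nabla .
\]

\begin{lemma}\label{l:charts}
There are orientation preserving conformal charts $\kappa_p$, smooth in $p$, such that $\kappa_p(y)=\exp_x(y_1p+y_2p^\perp+O(|y|^3))$. For bounded $y$ the functions $a$ and $Z_j$ are smooth in $(p,\eps,y)$, and
\begin{equation}\label{e:Z}
a=1+O(\eps^2),\qquad Z_1=e_1+O(\eps^2),\qquad Z_2=e_2+O(\eps^2),\qquad Z_3=y^\perp,\qquad Z_4=0 .
\end{equation}
\end{lemma}

\begin{proof}
By uniformization, the interior of $M$ has a conformal atlas whose transition maps are M\"obius transformations. We take it maximal. A M\"obius transformation is determined by its $2$-jet at a point, and every invertible holomorphic $2$-jet occurs. Composing a chart with $y\mapsto y+\beta y^2+O(y^3)$ changes the logarithm of the conformal factor by $4\operatorname{Re}(\beta y)+O(|y|^2)$. So the atlas contains exactly one germ $\kappa_p$ with $\kappa_p(0)=x$ and $\partial_1\kappa_p(0)=p$ whose conformal factor is $1+O(|y|^2)$. It depends smoothly on $p$.

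The Christoffel symbols of this chart vanish at $0$, which gives the comparison with $\exp_x$. By uniqueness, rotating $p$ rotates the chart, so $Z_3=y^\perp$. If $p$ moves along $H_j$, the velocity $z_j(y)$ of $\kappa_p(y)$, read in the chart, satisfies $z_j(0)=e_j$. It also satisfies $\nabla z_j(0)=0$, because the frame $(p,p^\perp)$ is parallel and the Christoffel symbols vanish. Finally $Z_j(y)=z_j(\eps y)$.
\end{proof}

\subsection{The Biot--Savart law near a dipole}
Let $G_0(y):=\frac1{2\pi}\log|y|$.

\begin{lemma}\label{l:BS}
As long as $\omega$ has zero mean and stays in a small moving disc, the ambient flow is constant. If $\zeta$ is supported in $B^+\cup B^-$, the velocity there is $a^{-1}\nabla^\perp\psi[\zeta]$, where
\[
\psi[\zeta]:=\cG\zeta+\varphi,\qquad\cG\zeta(y):=\int\cG(y,y')\zeta(y')a(y')\,dy' .
\]
The kernel $\cG$ is symmetric. The functions $\cG(y,y')-G_0(y-y')$ and $\varphi(y)$ are smooth in all variables, including $(p,\eps)$, and
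\[
\cG(y,y')=G_0(y-y')+O(\eps^2),\qquad\varphi=-h_1y_2+h_2y_1+O(\eps),
\]
with $\varphi=0$ if $h=0$. The quantity
\[
E(\zeta):=-\int\big(\tfrac12\cG\zeta+\varphi\big)\zeta\,a\,dy
\]
is independent of the chart and is conserved.
\end{lemma}

\begin{proof}
Since $\nabla_uu=\frac12\nabla|u|^2+\omega u^\perp$, for $k\in\mathcal H$ we have
\[
\frac d{dt}\int\langle u,k\rangle=-\int\omega\langle u,\nabla\varphi_k\rangle=-\frac d{dt}\int\omega\varphi_k .
\]
This is the first claim. Let $G$ be the Green function of the Laplacian, with Dirichlet condition if $\partial M\neq\emptyset$, and let $k$ run over an orthonormal basis of $\mathcal H$. The Hodge decomposition reads
\[
u=\nabla^\perp G\omega+h-\sum_k\Big(\int\omega\varphi_k\Big)k .
\]
In the disc, $u$ thus has the stream function $\tilde G\omega+\varphi_h$, where $\tilde G:=G-\sum_k\varphi_k\otimes\varphi_k$. By orthogonality,
\[
\tfrac12\|u\|_{L^2}^2=\tfrac12\|h\|_{L^2}^2-\int\big(\tfrac12\tilde G\omega+\varphi_h\big)\omega .
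\]
In the conformal chart $\kappa_p$ the kernel $\tilde G$ equals $G_0$ plus a smooth symmetric function $S$. Since $\omega$ has zero mean, terms of the kernel which depend on only one variable affect neither the velocity nor the energy. We can therefore take
\[
\cG(y,y')=G_0(y-y')+S(\eps y,\eps y')-S(\eps y,0)-S(0,\eps y')+S(0,0)
\]
and $\varphi(y)=\eps^{-1}\big(\varphi_h(\kappa_p(\eps y))-\varphi_h(x)\big)$.
\end{proof}

\subsection{The potential of a nearly circular patch}

\begin{lemma}\label{l:smooth}
Let $a$ be a smooth function of $y$ and of finitely many parameters. The map which sends $\eta$ to
\[
\alpha\mapsto\int_{U_\eta}G_0\big((1+\eta(\alpha))e^{i\alpha}-y\big)\,a(y)\,dy
\]
is smooth from a fixed neighborhood of $0$ in $C^2(\mathbb S^1)$ to $C^2(\mathbb S^1)$, jointly with the parameters. For $a=1$ its differential $L$ at $0$ is $\frac12\mathrm{Id}$ plus a compact operator. It maps constants to constants, and $Le^{ik\alpha}=\frac12(1-\frac1{|k|})e^{ik\alpha}$ for $k\ne0$.
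\end{lemma}

\begin{proof}
Substitute $y=\tau(1+\eta(\alpha+\beta))e^{i(\alpha+\beta)}$, with $\tau\in[0,1]$ and $|\beta|\le\pi$. The Jacobian and the weight are smooth $C^2$-valued functions of $\eta$, uniformly in $(\tau,\beta)$. The logarithm becomes
\[
\log|1-\tau e^{i\beta}|+\operatorname{Re}\log(1+\xi),\qquad
\xi:=\eta(\alpha)+\tau e^{i\beta}\,\frac{\eta(\alpha)-\eta(\alpha+\beta)}{1-\tau e^{i\beta}} .
\]
The function $\xi$ is linear in $\eta$. Since $|\beta|\le C|1-\tau e^{i\beta}|$, we have
\[
\|\xi\|_{C^1}\le C\|\eta\|_{C^2},\qquad\|\xi\|_{C^2}\le C|1-\tau e^{i\beta}|^{-1}\|\eta\|_{C^2}.
\]
So for small $\eta$ the power series of $\log(1+\xi)$ converges in $C^2$, with a majorant proportional to $|1-\tau e^{i\beta}|^{-1}$. The latter is integrable in $(\tau,\beta)$, and smoothness follows.

The potential of the unit disc has radial derivative $\frac12$ on the circle. Hence
\[
L\eta=\tfrac12\eta+\int G_0(e^{i\alpha}-e^{i\alpha'})\eta(\alpha')\,d\alpha' .
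\]
Convolution with an integrable function is compact on $C^2$, and the multiplier is read off from
\begin{equation}\label{e:fourier}
-\log|e^{i\alpha}-e^{i\alpha'}|=\sum_{k\ge1}\frac{\cos k(\alpha-\alpha')}k .
\end{equation}
\end{proof}

\subsection{Coercivity of the energy}
Let $A=U_\eta$ with $\|\eta\|_{C^1}$ small, and let $\Omega\subset B_5$. The $\tau$-neighborhood of $\partial A$ meets $B_5$ in a set of area at most $C\tau$. This gives
\begin{equation}\label{e:compare}
|\Omega\triangle A|^2\le Cq(\Omega,A),\qquad q(\Omega,U_{\eta'})\le C\big(q(\Omega,A)+\|\eta-\eta'\|_{C^0}^2\big).
\end{equation}

\begin{lemma}\label{l:coercive}
There are absolute constants $\tau_0,C>0$ with the following property. Let $A=U_\eta$ and $\Omega\subset B_5$, and suppose that $F:=a(\one_\Omega-\one_A)$ has zero integral. Let $\Psi\in C^1(B_5)$ be constant on $\partial A$. Assume that $q:=q(\Omega,A)$, $\|\eta\|_{C^1}$, $\|a-1\|_{C^0}$ and $\|\nabla\Psi-\nabla G_0*\one_{B_1}\|_{C^0}$ are all at most $\tau_0$. Then
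\[
C^{-1}q-C\Big|\int yF\,dy\Big|^2\le\int\Psi F\,dy+\frac12\int F\,G_0*F\,dy\le Cq .
\]
\end{lemma}

\begin{proof}
We may assume $\Psi=0$ on $\partial A$. Put $R:=1+\eta$ and $\cE(F):=-\frac12\int F\,G_0*F$. The radial derivative of $G_0*\one_{B_1}$ is $\frac12\min\{r,1/r\}$. Hence $\Psi$ has the sign of $r-R$, as does $F$, and $|\Psi|$ is comparable to $|r-R|$. So $\int\Psi F$ is comparable to $q$. The upper bound follows, because $\cE(F)\ge0$ when $\int F=0$.

For the lower bound let $\lambda\ge\tau_0$ be small, let $F_1$ be the restriction of $F$ to $\{|r-R|\le\lambda\}$, and set
\[
n(\alpha):=\int F_1\,r\,dr,\qquad m(\alpha):=\int|F_1|\,r\,dr .
\]
On each ray $|F_1|r\le1+C\lambda$, and $|n|$ is at most the mass of $|F_1|$ on one of the two sides of $r=R$. The integral of $|r-R|$ is smallest when that mass is packed against $r=R$. Therefore
\[
\tfrac12n^2\le(1+C\lambda)\int|F_1|\,|r-R|\,r\,dr ,
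\]
and in the same way $\|m\|_{L^2}^2\le Cq$. Since $|\Psi|\ge(\frac12-C\lambda)|r-R|$ on the support of $F_1$,
\begin{equation}\label{e:quarter}
\int\Psi F\ge\big(\tfrac14-C\lambda\big)\|n\|_{L^2}^2 .
\end{equation}

We have $\|F-F_1\|_{L^1}\le Cq/\lambda$ and $\|F\|_{L^2}\le Cq^{1/4}$. As $G_0\in L^2_{\rm loc}$, this gives $|\cE(F)-\cE(F_1)|\le Cq^{5/4}/\lambda$. Next regard $n$ as a measure on the unit circle, and split the kernel according to
\[
-\log\tau=\log^+(\sqrt\lambda/\tau)-\log\max\{\tau,\sqrt\lambda\}.
\]
Since $|re^{i\alpha}-r'e^{i\alpha'}|\ge\frac12|e^{i\alpha}-e^{i\alpha'}|$ for $r,r'\ge\frac12$, Young's inequality shows that the first part contributes at most $C\sqrt\lambda\|m\|^2_{L^2}$ to both $\cE(F_1)$ and $\cE(n)$. The second part is $\lambda^{-1/2}$-Lipschitz, and the radial projection moves the support of $F_1$ by at most $2\lambda$. Thus $|\cE(F_1)-\cE(n)|\le C\sqrt\lambda\,q$.

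Let $\hat n_k:=\int ne^{-ik\alpha}d\alpha$. By \eqref{e:fourier} and Parseval's identity,
\[
\cE(n)=\frac1{4\pi}\sum_{k\ge1}\frac{|\hat n_k|^2}k\le\frac18\|n\|_{L^2}^2+|\hat n_1|^2 ,
\]
while $|\hat n_1|\le|\int yF|+C\lambda\sqrt q+Cq/\lambda$. Together with \eqref{e:quarter} this yields
\[
\cE(F)\le\big(\tfrac12+C\lambda\big)\int\Psi F+C\sqrt\lambda\,q+C\lambda^{-2}q^{5/4}+C\Big|\int yF\Big|^2 .
\]
It remains to choose first $\lambda$ and then $\tau_0$ small.
\end{proof}

\section{Building blocks}

We begin with the planar pairs. The following perturbative construction is that of Hmidi and Mateu \cite{HM}. We include it because we need the dependence on $d$.

\begin{lemma}\label{l:pair}
For $d>d_*$ there are $W(d)=\frac1{4d}+O(d^{-2})$ and domains $A_d^\pm=\pm de_2+U_{\eta_d^\pm}$, with area $\pi$ and barycenters $\pm de_2$, such that
\[
\Psi_d:=G_0*(\one_{A_d^+}-\one_{A_d^-})+W(d)y_2
\]
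is constant on $\partial A_d^+$ and on $\partial A_d^-$. They depend smoothly on $d$, with $\eta_d^\pm=O(d^{-1})$ and $\partial_d\eta_d^\pm=O(d^{-2})$ in $C^2$.
\end{lemma}

\begin{proof}
We look for $A_d^+=de_2+U_\eta$ with $\eta(\pi-\alpha)=\eta(\alpha)$, and take $A_d^-=-A_d^+$. Then $\Psi_d$ is odd and it suffices to consider $\partial A_d^+$. With $\nu:=1/(2d)$, we need
\[
\int_{U_\eta}\big[G_0(y-y')-G_0(e_2+\nu(y+y'))\big]\,dy'+Wy_2
\]
to be constant for $y\in\partial U_\eta$, together with $|U_\eta|=\pi$ and $\int_{U_\eta}y_2=0$. By Lemma \ref{l:smooth} these equations are smooth in $(\eta,W,\nu)$, and they hold at the origin. There the differential in $(\eta,W)$ is
\[
(\eta,W)\mapsto\Big(L\eta+W\sin\alpha\ \text{ modulo constants},\ \int\eta,\ \int\eta\sin\alpha\Big),
\]
which is invertible on functions with the stated symmetry. The implicit function theorem gives a solution which is smooth in $\nu$. The interaction term is $-\frac\nu2y_2+O(\nu^2)$, so $W=\frac\nu2+O(\nu^2)$.
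\end{proof}

We next express the condition that a family of pairs on $M$ is invariant under \eqref{e:euler}. Let $\eta^\pm$ and $v^j$ be smooth functions of $(c,\eps)$, and set
\[
A_c^\pm:=\pm de_2+U_{\eta^\pm},\qquad\zeta_c:=\one_{A_c^+}-\one_{A_c^-},\qquad\Gamma^\pm(\alpha):=\pm de_2+(1+\eta^\pm(\alpha))e^{i\alpha}.
\]
When $c$ moves along $X_j$, the point of $M$ with coordinates $\Gamma^\pm(\alpha)$ has velocity $Z_j(\Gamma^\pm)+X_j\Gamma^\pm$. We define $\chi_j^\pm\in C^2(\mathbb S^1)$, up to constants, by
\begin{equation}\label{e:chi}
\partial_\alpha\chi_j^\pm=-a(\Gamma^\pm)\det\big(Z_j(\Gamma^\pm)+X_j\Gamma^\pm,\ \partial_\alpha\Gamma^\pm\big)-\text{(its mean)} .
\end{equation}
The mean vanishes if the areas $\int_{A^\pm_c}a\,dy$ do not depend on $c$. In that case any extension $\chi_j$ of these boundary values gives a field $a^{-1}\nabla^\perp\chi_j$ whose normal component is the normal velocity of the boundary. Consequently $\zeta_c$ solves \eqref{e:euler} along the curves $\dot c=v^jX_j$ if
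\begin{equation}\label{e:F}
\cF[\eta,v]:=\Big(\psi[\zeta_c](\Gamma^\pm)-v^j\chi_j^\pm,\ \ \int_{A_c^\pm}a\,dy-\pi,\ \ \int_{A_c^\pm}(y\mp de_2)\,dy\Big)_\pm
\end{equation}
vanishes. The first entry is taken in $C^2$ modulo constants, and the last one only fixes the parametrization.

The stream functions of the model motions are
\[
\ell_1:=-y_2,\qquad\ell_2:=y_1,\qquad\ell_3:=\tfrac12|y|^2,\qquad\ell_4:=\pm y_1\ \text{ in }B^\pm .
\]
For $\eps=0$ and $\eta=\eta_d$, formula \eqref{e:chi} gives
\begin{equation}\label{e:chi0}
\chi_j^\pm=\ell_j(\Gamma^\pm)\quad(j\le3),\qquad\chi_4^\pm=\ell_4(\Gamma^\pm)+O(d^{-2}).
\end{equation}
For $j=1,2$ this holds at $\eps=0$ for every $\eta$.

\begin{lemma}\label{l:linear}
Let $v_0:=(W(d)+h_1,h_2,0,0)$. Then $\cF[\eta_d,v_0]=O(\mu)$. Moreover there is an invertible operator $\cL_d$, smooth in $d$, such that
\[
\cF[w+\eps^nw_n]=\cF[w]+\eps^n\cL_d\,w_n(c)+O(\eps^{n+1})
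\]
whenever $n\ge1$, $w=(\eta_d,v_0)+O(\eps)$ and $w_n$ is a smooth function of $c$.
\end{lemma}

\begin{proof}
At $\eps=0$ we have $\varphi=h_1\ell_1+h_2\ell_2$, so $\cF[\eta_d,v_0]=0$ by Lemma \ref{l:pair}. If $h=0$, then $a$, $Z_j$ and $\cG$ differ by $O(\eps^2)$ from their values at $\eps=0$, and $X_1\eta_d=X_2\eta_d=0$. This proves the first claim.

By Lemma \ref{l:smooth}, $\cF$ is a smooth function of $c,\eps,\eta,v$ and the $X_j\eta$. The derivatives of $\eta$ enter only through $\eps H_1\eta$, $\eps H_2\eta$, $v^3X_3\eta$ and $v^4X_4\eta$, and $v^3,v^4=O(\eps)$. So the derivatives of $w_n$ contribute only $O(\eps^{n+1})$. The expansion follows, with $\cL_d$ the differential in $(\eta,v)$ at $\eps=0$. The terms containing $h$ cancel in this differential.

Replace the increment $v$ by the two vectors $b^\pm:=(v^1\mp dv^3,\ v^2\pm v^4)$. Modulo constants, the differentials of $Wy_2$ and of the interaction between the two patches are $O(d^{-1})$. Hence, by \eqref{e:chi0}, $\cL_d$ differs by $O(d^{-1})$ from
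\[
(\eta^\pm,b^\pm)\mapsto\Big(\pm L\eta^\pm+b_1^\pm\sin\alpha-b_2^\pm\cos\alpha,\ \int\eta^\pm,\ \int\eta^\pm e^{i\alpha}\Big)_\pm .
\]
This operator is invertible by Lemma \ref{l:smooth}. So is $\cL_d$ if $d_*$ is large.
\end{proof}

\section{Iteration scheme}\label{s:iteration}

\subsection{Definition of the corrections}
Start from $w=(\eta_d,v_0)$. If $\cF[w]=\eps^n\mathcal R(c)+O(\eps^{n+1})$, add $-\eps^n\cL_d^{-1}\mathcal R(c)$ to $w$. By Lemma \ref{l:linear} the new error is $O(\eps^{n+1})$. We stop when the error is $O(\eps^6)$. We then add to $\eta^\pm$ constants of size $O(\eps^6)$, smooth in $(c,\eps)$, which make both areas exactly $\pi$. This defines $\eta_c^\pm$ and $v^j(c)$ near $\cK'$, and
\begin{equation}\label{e:w}
\eta_c^\pm=\eta_d^\pm+O(\mu),\qquad v=v_0+O(\mu),\qquad\cF[\eta_c,v]=O(\eps^6).
\end{equation}
We write $\psi_c:=\psi[\zeta_c]$, $V:=v^jX_j$ and $\bar V:=v^j\bar X_j$. The vector field $V$ has size $O(\eps)$. If $h=0$ and $g(c,\eps)=g_0(d)+O(\eps^2)$, then $Vg=O(\eps^2)$.

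\subsection{Extension of the stream functions}
Fix a smooth function $\beta(r)$ which vanishes for $r\le\frac14$ and equals $1$ for $r\ge\frac12$. In $B^\pm$ set
\[
\chi_j:=\ell_j+\beta(r)\big[\chi_j^\pm(\alpha)-\ell_j(\Gamma^\pm(\alpha))\big],
\]
choosing the free constant so that the bracket has zero mean. By \eqref{e:Z}, \eqref{e:chi}, \eqref{e:chi0} and \eqref{e:w},
\begin{equation}\label{e:chiest}
\chi_j=\ell_j+O(\eps^2)\quad(j=1,2),\qquad\chi_3=\ell_3+O(\mu),\qquad\chi_4=\ell_4+O(d^{-2})+O(\mu).
\end{equation}
These bounds hold in $C^2(B^\pm)$. Those in terms of $\eps$ and $\mu$ hold in $C^1(B^\pm)$ after one derivative in $c$.

Let $\rho=O(\eps^6)$ be $\beta(r)$ times the mean zero representative of the first entry of \eqref{e:F}, and put
\[
\Lambda:=v^j\chi_j=v^1\ell_1+v^2\ell_2+O(\mu),\qquad\Psi:=\psi_c-\Lambda-\rho .
\]
Then $\Psi$ is exactly constant on each of the curves $\partial A_c^\pm$. With the notation $\{f,g\}:=\nabla^\perp f\cdot\nabla g$, every $C^1$ function $g$ defined near the dipole, and independent of $c$ as a function on $M$, satisfies
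\begin{equation}\label{e:generate}
X_j\int g\,\zeta_c\,a\,dy=\int\zeta_c\{\chi_j,g\}\,dy,\qquad\int\zeta_c\{\Psi,g\}\,dy=0 .
\end{equation}
Since $\nabla G_0$ is locally integrable, mollification shows that the first identity also holds for $g=G_0(y'-\cdot)$. In particular $\psi_c(y)$ is of class $C^1$ in $(c,y)$.

\subsection{The reduced equations}
Consider the antisymmetric matrix
\[
\sigma_{ij}:=\int\zeta_c\{\chi_j,\chi_i\}\,dy .
\]
At $\eps=0$ we have $\int y\,\zeta_c\,dy=2\pi de_2$. Together with \eqref{e:chiest}, \eqref{e:generate} and $\int\zeta_c\,a\,dy=0$, this gives
\begin{equation}\label{e:sigma}
\sigma_{12}=O(\eps^2),\quad\sigma_{13},\sigma_{24}=O(\mu),\quad\sigma_{14}=-2\pi+O(\mu),\quad\sigma_{23}=-2\pi d+O(\mu).
\end{equation}
The Pfaffian of $\sigma$ is $4\pi^2d+O(\mu)$, so $\sigma$ has a bounded inverse. By \eqref{e:generate} and the symmetry of $\cG$,
\begin{equation}\label{e:hamilton}
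X_jE(\zeta_c)=-\int\zeta_c\{\chi_j,\psi_c\}\,dy=-v^i\sigma_{ij}+O(\eps^6).
\end{equation}
On the other hand, if $E_0(d)$ is the energy of the planar pair,
\begin{equation}\label{e:E0}
E(\zeta_c)=E_0(d)+2\pi d\,\langle h,p\rangle+O(\mu).
\end{equation}
Taking $j=1$ and $j=2$ in \eqref{e:hamilton}, and using $v^3,v^4=O(\mu)$, we find
\[
2\pi d\,\eps\langle\nabla_ph,p\rangle=-2\pi v^4+O(\eps^2),\qquad2\pi d\,\eps\langle\nabla_{p^\perp}h,p\rangle=-2\pi d\,v^3+O(\eps^2).
\]
With \eqref{e:w} this proves Proposition \ref{p:main}(a). Taking $j=4$, $h=0$ and $\eps=0$, we also obtain $E_0'(d)=2\pi W(d)>0$.

\section{Proof of Proposition \ref{p:main}}

\subsection{Choice of $c(s)$}
Write $f:=\zeta-\zeta_c$. As long as $\Omega^\pm\subset B^\pm$, conservation of area gives
\begin{equation}\label{e:mean}
\int_{B^+}f\,a\,dy=\int_{B^-}f\,a\,dy=0 .
\end{equation}
We determine $c$ by the four conditions
\begin{equation}\label{e:orth}
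\Theta_i(c,\zeta):=\int\chi_i\,f\,a\,dy=0 .
\end{equation}
By \eqref{e:generate},
\begin{equation}\label{e:dTheta}
X_j\Theta_i=-\sigma_{ij}+\int(\bar X_j\chi_i)f\,a\,dy=-\sigma_{ij}+O(\|f\|_{L^1}).
\end{equation}

Near $c_0$ use coordinates $\xi\in\mathbb R^4$, where $(\xi^1,\xi^2)$ is the position of $x$ and $\xi^3$ the angle of $p$ in the rescaled chart of $c_0$, and $\xi^4$ is the increment of $d$. There $X_j=\partial_{\xi^j}+O(|\xi|)$, uniformly in $\eps$. Since $|\Theta(c_0,\zeta(0))|\le C\delta$ by \eqref{e:compare}, the inverse function theorem gives a solution $c(0)$ of \eqref{e:orth} with $|\xi|\le C\delta$. The corresponding change of coordinates is $C\delta$-close to the identity in $C^1$. So $Q(\zeta(0),c(0))\le C\delta^2$ by \eqref{e:compare}, and the cores lie in $\{r\le\frac52\}$.

Write $Q=Q(\zeta(s),c(s))$ and fix a small $Q_*>0$, independent of $\eps$ and $\delta$. The implicit function theorem continues $c(0)$ to a $C^1$ solution $c(s)$ of \eqref{e:orth} as long as
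\begin{equation}\label{e:boot}
c(s)\in\cK',\qquad Q\le Q_*,\qquad\Omega^\pm(s)\subset B_4(\pm d(s)e_2).
\end{equation}
In the next four subsections we assume \eqref{e:boot}. Recall that $\|f\|_{L^1}^2\le CQ$.

\subsection{Estimate on $Q$ in terms of the energy}
Define the deficit $D:=E(\zeta_c)-E(\zeta)$. Expanding $E$ and using \eqref{e:orth} to remove $\Lambda$, we get
\[
D=\int(\Psi+\rho)f\,a\,dy+\frac12\int(\cG f)f\,a\,dy .
\]
Let $F^\pm$ be the restriction of $af$ to $B^\pm$, and let $m^\pm:=\int yF^\pm\,dy$. We use \eqref{e:chiest}, \eqref{e:mean} and the identity $\ell_3=\frac12r^2\pm dy_2+\text{const}$ in $B^\pm$. Conditions \eqref{e:orth} with $i=1,2$ then control $m^++m^-$, the one with $i=3$ controls $m_2^+-m_2^-$, and the one with $i=4$ controls $m_1^+-m_1^-$. The outcome is
\[
|m^\pm|\le\big(O(d^{-1})+O(\mu)\big)\|f\|_{L^1}.
\]
By \eqref{e:mean}, the interaction of $F^+$ with $F^-$ through $G_0$ is $O(d^{-2})\|f\|_{L^1}^2$. The kernel $\cG-G_0$ contributes $O(\eps^2)\|f\|_{L^1}^2$.

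As $\eps\to0$, $\nabla\Psi$ converges to $\nabla\Psi_d$ uniformly in $B^\pm$. In turn $\pm\nabla\Psi_d$ differs by $O(d^{-1/2})$ from the gradient of the potential of $B_1(\pm de_2)$. So Lemma \ref{l:coercive} applies to $\pm F^\pm$ and $\pm\Psi$. Choosing $d_*$ large, and then $Q_*$ and $\eps_0$ small, we obtain
\begin{equation}\label{e:DQ}
C^{-1}Q-C\eps^6\le D\le CQ+C\eps^6 .
\end{equation}

\subsection{Estimate on $\dot c-v$}
Set $e^j:=\dot c^j-v^j$. Differentiating \eqref{e:orth}, and using \eqref{e:dTheta} and the transport of $\zeta$, we get
\[
\sigma_{ij}\dot c^j=\int\zeta\{\psi_c+\cG f,\chi_i\}\,dy+\dot c^j\int(\bar X_j\chi_i)f\,a\,dy .
\]
By \eqref{e:generate}, $\int\zeta_c\{\psi_c,\chi_i\}\,dy=\sigma_{ij}v^j+O(\eps^6)$. Therefore
\begin{equation}\label{e:mod}
\begin{split}
\sigma_{ij}e^j={}&\int f\{\psi_c,\chi_i\}\,dy+\int\zeta_c\{\cG f,\chi_i\}\,dy+\int(\bar V\chi_i)f\,a\,dy\\
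&+\int f\{\cG f,\chi_i\}\,dy+e^j\int(\bar X_j\chi_i)f\,a\,dy+O(\eps^6).
\end{split}
\end{equation}
Each integral is bounded by $C\|f\|_{L^1}$, because $\nabla\cG$ is locally integrable. Since $Q_*$ is small, it follows that
\begin{equation}\label{e:e}
|e|\le C\sqrt Q+C\eps^6 .
\end{equation}

\subsection{Estimate on $\dot D$}
We claim that
\begin{equation}\label{e:Ddot}
|\dot D|\le C\mu Q+C\eps^6 .
\end{equation}
Since $E(\zeta)$ is constant and $\sigma$ is antisymmetric, \eqref{e:hamilton} gives $\dot D=-v^i\sigma_{ij}e^j+O(\eps^6)$. We thus multiply \eqref{e:mod} by $v^i$. Let $I$ be the resulting first line, and let $II$ and $III$ be the two integrals coming from the second line.

\emph{The linear term $I$.} Let $Y:=a^{-1}\nabla^\perp\Lambda$. The first integral is $-\int(Y\cdot\nabla\psi_c)f\,a\,dy$. By \eqref{e:generate} and the symmetry of $\cG$, the second is $-\int(\bar V\psi_c)f\,a\,dy$. Here we use that a change of chart alters $\cG$ only by functions of one variable and $\varphi$ only by a constant, and these do not contribute by \eqref{e:mean}. In the third integral we write
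\[
v^i\bar V\chi_i=\bar V\Lambda-(Vv^i)\chi_i ,
\]
and the last term drops out by \eqref{e:orth}. As $Y\cdot\nabla\Lambda=0$, we conclude that
\[
I=-\int Nf\,a\,dy+O(\eps^6),\qquad N:=(\bar V+Y\cdot\nabla)\Psi .
\]
When $c$ moves along $V$, the curves $\partial A_c^\pm$ have the normal velocity of $Y$, and $\Psi$ remains constant along each of them. Hence $N$ is constant on each $\partial A_c^\pm$.

We show next that $N$ is $C\mu$-Lipschitz in $B^\pm$. Write $\bar V+Y\cdot\nabla=V+b\cdot\nabla$, where
\[
b:=Y-v^jZ_j=O(\mu)\quad\text{in }C^1(B^+\cup B^-)
\]
by \eqref{e:Z}, \eqref{e:w} and \eqref{e:chiest}. The function $\Psi-G_0*(a\zeta_c)$ is bounded in $C^2$, and its derivatives in $c$ are bounded in $C^1$. If $h=0$ it equals $W(d)y_2+O(\eps^2)$. In both cases its image under $V+b\cdot\nabla$ is $O(\mu)$ in $C^1$. For the remaining part, \eqref{e:generate} says that $V(a\zeta_c)=-\dv(b\,a\zeta_c)$ in the sense of distributions, so
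\[
(V+b\cdot\nabla)\big[G_0*(a\zeta_c)\big](y)=\int\big(b(y)-b(y')\big)\cdot\nabla G_0(y-y')\,\zeta_c(y')a(y')\,dy' .
\]
The gradient in $y$ of the integrand is at most $C\mu|y-y'|^{-1}$, which proves the Lipschitz bound.

In $B^\pm$, then, $N$ differs from a constant by at most $C\mu\dist(\cdot,\partial A_c^\pm)$. By \eqref{e:mean}, $|I|\le C\mu Q+C\eps^6$.

\emph{The term $II=\int f\{\cG f,\Lambda\}\,dy$.} The kernel $\cG-G_0$ contributes $O(\eps^2)\|f\|_{L^1}^2$. Since $\nabla G_0$ is odd, the rest is
\[
\frac12\iint\nabla^\perp G_0(y-y')\cdot\Big(\frac{\nabla\Lambda}a(y)-\frac{\nabla\Lambda}a(y')\Big)(af)(y)\,(af)(y')\,dy\,dy' .
\]
On $B^+\cup B^-$ the field $\nabla\Lambda/a$ equals one constant vector up to $O(\mu)$ in $C^1$. Hence $|II|\le C\mu\|f\|_{L^1}^2\le C\mu Q$.

\emph{The term $III=e^jv^i\int(\bar X_j\chi_i)f\,a\,dy$.} For $i=3,4$ we have $v^i=O(\mu)$. For $i=1,2$, \eqref{e:Z} and \eqref{e:chiest} show that $\bar X_j\chi_i$ is an affine function of $y$ up to $O(\eps^2)$. It is therefore a combination of $1,\chi_1,\chi_2$ up to $O(\eps^2)$. By \eqref{e:mean}, \eqref{e:orth} and \eqref{e:e},
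\[
|III|\le C\mu|e|\,\|f\|_{L^1}\le C\mu Q+C\eps^6 .
\]
This completes the proof of \eqref{e:Ddot}.

\subsection{Estimate on the supports}
Let $y(s)$ be the position, in the coordinates of $c(s)$, of a fluid particle which lies in one of the annuli $\{\frac52\le r\le4\}$. Then
\[
\dot y=a^{-1}\nabla^\perp(\psi_c+\cG f)-\dot c^jZ_j .
\]
The part of $f$ supported in $\{r\le2\}$ induces at $y$ a velocity of size at most $C\|f\|_{L^1}$. The rest of $f$ is supported on a set of area at most $CQ$, and so induces a velocity of size at most $C\sqrt Q$. By \eqref{e:Z} and \eqref{e:e} we get
\[
\dot y=\nabla^\perp\Pi_c(y)+O(\eps^2+\sqrt Q),\qquad\Pi_c:=\psi_c-v^1\ell_1-v^2\ell_2-v^3\ell_3 .
\]

On $\{2\le r\le\frac92\}$ the function $\Pi_c$ is smooth in $(c,y)$, uniformly in $\eps$. Up to a constant, it equals $\pm\frac12\log r+O(d^{-1})+O(\mu)$ in $C^1$. Its level curve through $y$ is therefore a nearly circular closed curve. Let $J_c(y)$ be the Euclidean area which it encloses. For $d_*$ large and $\eps_0$ small we have $|J_c-\pi r^2|\le1$.

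We now use the classical adiabatic invariance of this area \cite[\S52]{Ar}. The curve $\{J_c=\tau\}$ encloses the area $\tau$ for every $c$. Differentiating along $V$ gives
\[
\oint_{\{J_c=\tau\}}\frac{VJ_c}{|\nabla J_c|}\,d\ell=0 ,
\]
that is, $VJ_c$ has zero time average on each orbit of $\nabla^\perp\Pi_c$. Integrating along the orbits from a fixed ray, we obtain a smooth function $\tilde J_c$ with $\{\Pi_c,\tilde J_c\}=-VJ_c$. Since $V=O(\eps)$, this function and its derivatives are $O(\eps)$. As $\{\Pi_c,J_c\}=0$,
\begin{equation}\label{e:J}
\frac d{ds}(J_c+\tilde J_c)(y(s))=VJ_c+\{\Pi_c,\tilde J_c\}+V\tilde J_c+O(\eps^2+\sqrt Q)=O(\eps^2+\sqrt Q).
\end{equation}

\subsection{Conclusion}
Let $s\le\min\{T/\mu,\delta_0/\delta\}$ and suppose that \eqref{e:boot} holds up to time $s$. By \eqref{e:DQ}, \eqref{e:Ddot} and Gronwall's lemma,
\[
Q(s)\le C\big(\delta^2+\eps^6+\eps^6s\big)e^{C\mu s}\le C\delta^2 ,
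\]
because $\eps^6s\le T\eps^4\le T\delta^2$. The constant does not depend on $\delta_0$.

Every particle of the cores starts in $\{r\le\frac52\}$. If it reached $r=3$, then $J_c+\tilde J_c$ would increase by more than $1$ after its last visit to $r=\frac52$. By \eqref{e:J}, this increase is at most $C\delta s\le C\delta_0$. So if $\delta_0$ is small, the cores stay in $\{r<3\}$ and $Q\le Q_*/2$. By continuity, \eqref{e:boot} can only fail when $c(s)$ reaches $\partial\cK'$. Together with \eqref{e:e} this proves (b).

If $h=0$, then \eqref{e:E0} gives $E_0(d(s))=E(\zeta)+D(s)+O(\eps^2)$. Since $E(\zeta)$ is constant, $D=O(\delta^2)$ and $E_0'>0$, we obtain (c). \qed

\section{Proof of the main theorems}\label{s:theorems}

\subsection{Proof of Theorem \ref{t:main}}
We apply Proposition \ref{p:main} with $h=0$, $T=1$ and $\cK=SM\times\{d\}$. For $\cK'$ we take the product of $SM$ with a small interval around $d$.

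By Lemma \ref{l:charts}, the rescaled normal coordinates and the rescaled conformal coordinates differ by $O(\eps^2)$ in $C^1$. By (a), the boundaries of $A_c^\pm$ and $A_d^\pm$ differ by $O(\eps^2)$. Hence \eqref{e:compare} shows that the hypotheses of (b) hold at $c_0=(p_0,d)$, with a fixed multiple of $\delta$ in place of $\delta$.

By (b) and (c) we have $|d(s)-d|\le C\delta$, so the curve $c(s)$ does not reach $\partial\cK'$. Since $\delta\ge\eps^2=\mu$, after decreasing $\delta_0$ the curve is defined for all $s\le\delta_0/\delta$, that is, for $t\le\delta_0\eps/\delta$. A second use of \eqref{e:compare} gives (i). In the original time variable,
\[
\frac{dp}{dt}=\dot c^1H_1+\dot c^2H_2+\eps^{-1}\dot c^3X_3 ,
\]
where $\dot c^1=W(d)+O(\delta)$ and $\dot c^2,\dot c^3=O(\delta)$. This is (ii).

By Gronwall's lemma, $p(t)$ lies within $Ce^{Ct}\delta/\eps$ of $\dot\gamma(t)/W(d)$. The support of $\omega(t)$ lies within $C\eps\le C\delta/\eps$ of the base point of $p(t)$, and \eqref{e:geodesic} follows. \qed

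\subsection{Proof of Theorem \ref{t:ambient}}
Let $\cK$ be the image of the given solution of \eqref{e:limit}, let $c_0$ be its initial point, and let $\cK'$ be a compact neighborhood of $\cK$. Consider the solution of \eqref{e:euler} with ambient flow $h$ and $\zeta(0)=\zeta_{c_0}$. We apply Proposition \ref{p:main} with $\delta=\eps^2$. For small $\eps$, the time $\min\{T/\mu,\delta_0/\delta\}$ is at least $T/\eps$.

By (a) and (b), the curve $t\mapsto c(t/\eps)$ starts within $C\eps^2$ of $c_0$ and satisfies \eqref{e:limit} up to an error $O(\eps)$. By Gronwall's lemma it stays within $C\eps$ of $(p(t),d(t))$. In particular it does not reach $\partial\cK'$ for $t\le T$. Finally, $Q\le C\eps^4$ and $\eta_c^\pm=\eta_d^\pm+O(\eps)$. So \eqref{e:compare} shows that $\omega(t)$ is an $(\eps,C\eps)$-dipole at $c(t/\eps)$. \qed

\begin{thebibliography}{99}

\bibitem{AC} K. Abe and K. Choi.
Stability of Lamb dipoles.
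{\em Arch. Ration. Mech. Anal.} 244 (2022).

\bibitem{Ar} V. I. Arnold.
{\em Mathematical Methods of Classical Mechanics}. Second edition, Springer, 1989.

\bibitem{BK} S. Boatto and J. Koiller.
Vortices on closed surfaces.
In {\em Geometry, Mechanics, and Dynamics}, Fields Inst. Commun. 73, Springer, 2015.

\bibitem{BNL} G. R. Burton, H. J. Nussenzveig Lopes and M. C. Lopes Filho.
Nonlinear stability for steady vortex pairs.
{\em Comm. Math. Phys.} 324 (2013).

\bibitem{BM} P. Butt\`a and C. Marchioro.
Long time evolution of concentrated Euler flows with planar symmetry.
{\em SIAM J. Math. Anal.} 50 (2018).

\bibitem{DDMP} J. D\'avila, M. del Pino, M. Musso and S. Parmeshwar.
Global in time vortex configurations for the 2D Euler equations.
arXiv:2310.07238.

\bibitem{DZ} G. S. Deem and N. J. Zabusky.
Vortex waves: stationary ``V states'', interactions, recurrence, and breaking.
{\em Phys. Rev. Lett.} 40 (1978).

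\bibitem{DG} M. Dolce and T. Gallay.
The long way of a viscous vortex dipole.
arXiv:2407.13562.

\bibitem{DI} M. Donati and D. Iftimie.
Long time confinement of vorticity around a stable stationary point vortex in a bounded planar domain.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 38 (2021).

\bibitem{DGK} T. D. Drivas, D. Glukhovskiy and B. Khesin.
Singular vortex pairs follow magnetic geodesics.
{\em Int. Math. Res. Not.} (2024).

\bibitem{FHM} L. Franzoi, T. Hmidi and R. Montalto.
Time-periodic vortices near translating symmetric dipole patches.
arXiv:2607.07613.

\bibitem{FGJS} J. Fr\"ohlich, S. Gustafson, B. L. G. Jonsson and I. M. Sigal.
Solitary wave dynamics in an external potential.
{\em Comm. Math. Phys.} 250 (2004).

\bibitem{Gu} B. Gustafsson.
Vortex pairs and dipoles on closed surfaces.
{\em J. Nonlinear Sci.} 32 (2022). arXiv:2201.00528.

\bibitem{HM} T. Hmidi and J. Mateu.
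Existence of corotating and counter-rotating vortex pairs for active scalar equations.
{\em Comm. Math. Phys.} 350 (2017).

\bibitem{Ke} G. Keady.
Asymptotic estimates for symmetric vortex streets.
{\em J. Austral. Math. Soc. Ser. B} 26 (1985).

\bibitem{Ki} Y. Kimura.
Vortex motion on surfaces with constant curvature.
{\em Proc. R. Soc. Lond. A} 455 (1999).

\bibitem{Ma} R. S. MacKay.
Slow manifolds.
In {\em Energy Localisation and Transfer}, World Scientific, 2004.

\bibitem{MP} C. Marchioro and M. Pulvirenti.
Vortices and localization in Euler flows.
{\em Comm. Math. Phys.} 154 (1993).

\bibitem{Me} D. Meyer.
Long time confinement of multiple concentrated vortices.
Preprint, 2025.

\bibitem{Ro} P. H. Roberts.
A Hamiltonian theory for weakly interacting vortices.
{\em Mathematika} 19 (1972).

\bibitem{St} D. M. A. Stuart.
The geodesic hypothesis and non-topological solitons on pseudo-Riemannian manifolds.
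{\em Ann. Sci. \'Ecole Norm. Sup.} 37 (2004).

\bibitem{WP} Y. H. Wan and M. Pulvirenti.
Nonlinear stability of circular vortex patches.
{\em Comm. Math. Phys.} 99 (1985).

\bibitem{We} M. I. Weinstein.
Modulational stability of ground states of nonlinear Schr\"odinger equations.
{\em SIAM J. Math. Anal.} 16 (1985).

\bibitem{Yu} V. I. Yudovich.
Non-stationary flows of an ideal incompressible fluid.
{\em Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963).

\end{thebibliography}

\end{document}
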